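\documentclass[11pt,oneside]{amsart}

\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Rist}{Rist}
\DeclareMathOperator{\Stab}{Stab}
\newcommand*{\level}{\mathcal L}
\newcommand*{\GGS}{\textsf{GGS}}

\begin{document}
\title[Many weakly maximal subgroups]{A short proof that branch groups have many weakly maximal subgroups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $G$ be a finitely generated branch group acting on a rooted tree $T$, and let $Q\leq G$ be finite. Bou-Rabee, Leemann and Nagnibeda proved, for regular branch $G$, that the weakly maximal subgroups containing $Q$ fall into uncountably many classes under $\Aut(G)$. We deduce their theorem, with a continuum of classes, from one observation: the stabilizers of two disjoint finite subsets of $\partial T$ generate a subgroup of finite index. We also show, without using rigidity theorems, that for $Q\neq 1$ the subgroups can be chosen so that they are not parabolic for any branch action of~$G$.
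\end{abstract}
\maketitle

\section{Introduction}\label{sec:introduction}

Let $T$ be a locally finite rooted tree and let $G\leq\Aut(T)$ be a branch group (definitions are recalled in Section~\ref{sec:preliminaries}). Such a group may have no maximal subgroup of infinite index, as Pervova \cite{Pervova} proved for the first Grigorchuk group. One therefore looks at its \emph{weakly maximal subgroups}: the subgroups of infinite index all of whose proper overgroups have finite index.

The first examples were the stabilizers of points of the boundary $\partial T$, known as \emph{parabolic subgroups}, which are weakly maximal by a result of Bartholdi and Grigorchuk \cite{BG}. Bou-Rabee, Leemann and Nagnibeda \cite[Theorem~1.1]{BLN} then proved that in a finitely generated regular branch group, the weakly maximal subgroups containing a given finite subgroup represent uncountably many automorphism equivalence classes. Their proof is a diagonal argument, which builds an increasing sequence of subgroups while controlling its action on smaller and smaller subtrees.

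A second proof comes from the work of Leemann \cite[Theorem~1.5 and Corollaries~1.6--1.7]{Leemann}. He considers the setwise stabilizer of a closed, non-open subset of $\partial T$, assuming that it acts minimally on that subset. He proves that these \emph{generalized parabolic subgroups} have infinite index, that they are weakly maximal, and that they are pairwise distinct. Applied to the orbits of a finite subgroup, this gives a continuum of weakly maximal subgroups containing it. His results also cover many infinite subgroups, and require neither finite generation nor the axiom of choice.

The purpose of this note is to give a simpler proof of the theorem of \cite{BLN}, in the following form, which also follows from \cite{Leemann}.

\begin{thm}\label{MainThm}
Let $G\leq\Aut(T)$ be a finitely generated branch group, for instance a finitely generated regular branch group, and let $Q\leq G$ be finite. Then the weakly maximal subgroups of $G$ that contain $Q$ represent $2^{\aleph_0}$ automorphism equivalence classes.
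\end{thm}

Like Leemann, we start from the stabilizers of the $Q$-orbits in $\partial T$. The simplification is that one needs to prove neither that they are weakly maximal nor, as a separate step, that they are distinct. It is enough to notice that any two of them generate a subgroup of finite index (Lemma~\ref{lem:disjoint}), so that no weakly maximal subgroup contains two of them. The proof involves no inductive construction, no topology or dynamics on $\partial T$, and no information on how the rigid stabilizer of a vertex acts below that vertex. The use of Zorn's lemma and of the countability of $\Aut(G)$ is taken from \cite{BLN}. Separating maximal overgroups by making pairs of subgroups generate too much is a familiar device for linear groups; compare \cite{MS,GM}.

In \cite[Corollary~1.2 and Theorem~1.3]{BLN}, the main theorem is combined with the rigidity theorems of Lavreniuk and Nekrashevych \cite{LN} and of Grigorchuk and Wilson \cite{GW} to obtain classes that contain no parabolic subgroup. One more lemma allows us to do without these theorems. The next statement contains both results of \cite{BLN}; for non-parabolicity with respect to the given action, see also \cite[Corollary~1.8]{Leemann}.

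\begin{thm}\label{ThmNonParabolic}
Let $G\leq\Aut(T)$ be a finitely generated branch group and let $Q\leq G$ be finite and non-trivial. Then $2^{\aleph_0}$ of the classes in Theorem~\ref{MainThm} contain no parabolic subgroup of any branch action of $G$ on a spherically regular tree.
\end{thm}

This applies to the first Grigorchuk group and to every branch \GGS{} group (see \cite{BGS} for these groups), taking for $Q$ the finite cyclic group generated by the rooted generator~$a$.

The note is arranged as follows. \S\ref{sec:preliminaries} contains the definitions and two standard facts, with their proofs. Theorem~\ref{MainThm} is proved in \S\ref{sec:proof}. Theorem~\ref{ThmNonParabolic} is proved in \S\ref{sec:proof1}, which is not needed for Theorem~\ref{MainThm}.

\section{Preliminaries}\label{sec:preliminaries}

\subsection{Branch groups and regular branch groups}
All our trees are rooted and \emph{spherically regular}: each vertex of the $n$\textsuperscript{th} level $\level_n$ has $d_n$ children, where $2\leq d_n<\infty$. The tree is \emph{$d$-regular} if $d_n=d$ for all $n$. We write $T_v$ for the subtree formed by $v$ and its descendants. The \emph{boundary} $\partial T$ is the set of infinite rays starting at the root. It has cardinality $2^{\aleph_0}$, and two distinct rays have only finitely many vertices in common.

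Let $G\leq\Aut(T)$. For $C\subseteq\partial T$, we denote by $\Stab_G(C)$ the \emph{setwise} stabilizer of $C$. The \emph{rigid stabilizer} $\Rist_G(v)$ consists of the elements of $G$ that fix all vertices outside $T_v$. In particular, it fixes every ray that does not pass through $v$. The subgroups $\Rist_G(v)$ with $v\in\level_n$ generate their direct product, denoted $\Rist_G(n)$.

\begin{defn}
The group $G$ is \emph{branch} if, for every $n$, it is transitive on $\level_n$ and $\Rist_G(n)$ has finite index in $G$. A \emph{branch action} of a group is a faithful action on a tree whose image is branch.
\end{defn}

Suppose that $T$ is $d$-regular, and identify each $T_v$ with $T$ in the usual way. Restriction to the subtrees at level $n$ gives an embedding $\psi_n$ of the pointwise stabilizer $G_n$ of $\level_n$ into $\Aut(T)^{d^n}$. A \emph{regular branch} group in the sense of \cite{BLN} is transitive on each level, satisfies $\psi_n(G_n)\leq G^{d^n}$ for all $n$, and has a subgroup $K$ of finite index with $K^d\leq\psi_1(K\cap G_1)$.

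Such a group is branch. Indeed, by induction on the level of $v$, the automorphism acting as a given $k\in K$ on $T_v$ and trivially elsewhere belongs to $K$. Hence $K^{d^n}\leq\psi_n(\Rist_G(n))\leq\psi_n(G_n)\leq G^{d^n}$. So $\Rist_G(n)$ has finite index in $G_n$, which has finite index in $G$.

\subsection{Weakly maximal subgroups}
Two subgroups of $G$ are \emph{automorphism equivalent} if an automorphism of $G$ maps one onto the other.

In a finitely generated group, every subgroup of infinite index lies in a weakly maximal subgroup. This follows from Zorn's lemma: if the union of a chain of subgroups has finite index, then it is finitely generated, and so it is a member of the chain.

\section{The proof of Theorem \ref{MainThm}}\label{sec:proof}

\begin{lem}\label{lem:disjoint}
Let $G\leq\Aut(T)$ be a branch group and let $C$ and $D$ be disjoint finite subsets of $\partial T$. Then $\langle\Stab_G(C),\Stab_G(D)\rangle$ has finite index in $G$.
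\end{lem}

\begin{proof}
Take $n$ so large that no vertex of $\level_n$ lies both on a ray of $C$ and on a ray of $D$. For each $v\in\level_n$, the group $\Rist_G(v)$ then fixes $C$ or $D$ pointwise. Hence $\langle\Stab_G(C),\Stab_G(D)\rangle$ contains $\Rist_G(n)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{MainThm}]
Let $C$ be a $Q$-orbit in $\partial T$. The group $\Stab_G(C)$ contains $Q$. It preserves the set of at most $|Q|$ vertices in which the rays of $C$ meet $\level_n$, whereas $G$ is transitive on $\level_n$. Its index is thus at least $|\level_n|/|Q|$ for every $n$, hence infinite. Choose a weakly maximal subgroup $W_C\geq\Stab_G(C)$.

Distinct orbits $C$ and $D$ are disjoint, so $W_C\neq W_D$ by Lemma~\ref{lem:disjoint}. As $Q$ is finite, there are $2^{\aleph_0}$ orbits, and therefore $2^{\aleph_0}$ subgroups $W_C$. As $G$ is finitely generated, $\Aut(G)$ is countable, so these subgroups represent $2^{\aleph_0}$ automorphism equivalence classes. There cannot be more classes, since $G$ is countable.
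\end{proof}

\section{The proof of Theorem \ref{ThmNonParabolic}}\label{sec:proof1}

The following lemma shows that in fact $W_C=\Stab_G(C)$, which is a special case of \cite[Theorem~1.5]{Leemann}. With $Q=1$, it also gives a property of parabolic subgroups that makes no reference to the tree. The idea of using the sets $B_n$ below comes from Leemann's non-rigidity tree \cite[Section~4]{Leemann}.

\begin{lem}\label{lem:overgroup}
Let $G\leq\Aut(T)$ be a branch group, let $Q\leq G$ be finite and let $C$ be a $Q$-orbit in $\partial T$. If a subgroup $H$ of infinite index in $G$ contains $Q$ and a finite index subgroup of $\Stab_G(C)$, then $H\leq\Stab_G(C)$.
\end{lem}

\begin{proof}
Let $C_n$ be the set of vertices of $\level_n$ that lie on rays of $C$. It is a single $Q$-orbit. Put
\[
	B_n=\{v\in\level_n : H\cap\Rist_G(v)\text{ has infinite index in }\Rist_G(v)\}.
\]
The set $B_n$ is $H$-invariant, because $h\Rist_G(v)h^{-1}=\Rist_G(hv)$. It is non-empty, since otherwise $H$ would contain a finite index subgroup of $\Rist_G(n)$. It is contained in $C_n$, because $\Rist_G(v)\leq\Stab_G(C)$ for $v\in\level_n\setminus C_n$. Since $Q\leq H$, it follows that $B_n=C_n$.

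Thus $H$ preserves every $C_n$. A ray that meets every $C_n$ shares infinitely many vertices with some ray of the finite set $C$, and so belongs to $C$. Hence $H$ preserves $C$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{ThmNonParabolic}]
Some vertex is moved by $Q$, and hence so are all the $2^{\aleph_0}$ rays through it. There are therefore $2^{\aleph_0}$ orbits $C$ with $|C|\geq2$. As in \S\ref{sec:proof}, the corresponding subgroups $W_C$ represent $2^{\aleph_0}$ classes. Composing a branch action with an automorphism of $G$ gives another branch action, so it suffices to show that no such $W_C$ is parabolic for a branch action.

Suppose that $W_C$ is the stabilizer of a ray $\eta$ for a branch action of $G$ on a tree $T'$. Let $\xi\in C$ and $H=\Stab_G(\{\xi\})$. This subgroup has infinite index in $G$, by the first paragraph of the proof of Theorem~\ref{MainThm} applied to the trivial subgroup. Lemma~\ref{lem:overgroup} gives $W_C=\Stab_G(C)$, so $H\cap W_C$ has index at most $|C|$ in $W_C$. Now apply Lemma~\ref{lem:overgroup} to the action on $T'$, the trivial subgroup and the orbit $\{\eta\}$. It gives $H\leq W_C$.

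So $W_C$ contains the stabilizers of all the rays in $C$, of which there are at least two. By Lemma~\ref{lem:disjoint} it has finite index in $G$, a contradiction.
\end{proof}

\end{document}
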